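\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\CH}{\mathcal H}
\newcommand{\CL}{\mathcal L}
\newcommand{\CV}{\mathcal V}
\newcommand{\CW}{\mathcal W}
\newcommand{\RR}{\mathbb R}
\newcommand{\wt}{\widetilde}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title{Orthogonal structure on a union of line segments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Orthogonal polynomials of two variables are studied on a finite union of line segments, such as a wedge or the boundary of a polygon, without any symmetry. For arbitrary weights the reproducing kernel is given in closed form, and the Fourier orthogonal expansion of an $L^2$ function is equiconvergent almost everywhere with the expansions in one variable on the individual lines. For doubling weights on a wedge or a polygon, the expansion converges in $L^p$ if and only if the expansions in one variable do. This gives the exact range of $p$ for Jacobi weights. The equivalence fails for general weights, already on a wedge with two equal weights. As an application, the sine kernel limit is proved for the associated determinantal point process.
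\end{abstract}

\maketitle

\section{Introduction}

Let $L_1,\ldots,L_d$, $d\ge2$, be distinct lines in the plane, parametrized by $\xi_i(t)=c_i+tv_i$. Let $w_i\ge 0$ be an integrable weight function with nonempty compact support $E_i\subset\RR$. We put $\Omega_i=\xi_i(E_i)$ and consider polynomials of two variables on $\Omega=\bigcup_i\Omega_i$ with the inner product
\[
 \la f,g\ra=\sum_{i=1}^d\int_{E_i} f(\xi_i(t))\,g(\xi_i(t))\,w_i(t)\,dt .
\]
Let $S_nf$ be the $n$-th partial sum of the Fourier orthogonal expansion of $f$. Let $s_nf$ be the function obtained by taking, on each line separately, the $n$-th partial sum in the orthogonal polynomials of one variable for $w_i$. Our aim is to compare $S_n$ with $s_n$.

Olver and Xu \cite{OX1} constructed an orthogonal basis on a wedge in two cases: equal weights, and Jacobi weights with the same exponent at the corner. Using parity, they also treated a family of even weights on the boundary of a square. They obtained $L^2$ error estimates and, for equal weights, pointwise convergence provided that two auxiliary series converge. The later work on quadratic curves \cite{OX2} also relies on symmetry, and \cite{FOX1,FOX2} concern curves of the form $y^m=\phi(x)$. Ma\~nas \cite{Man} gives determinant formulas for rational modifications of a given orthogonal system on an algebraic set. We know of no earlier result on $L^p$ convergence, $p\ne2$, on a wedge or a polygon.

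In \S\ref{sec:op} we show that $s_n-S_n$ is a projection of rank $\binom d2$, and in \S\ref{sec:conv} we estimate it. The main results are
\begin{itemize}
\item a closed formula for the reproducing kernel (Theorem~\ref{thm:kernel}), and an explicit orthogonal basis on the wedge (Theorem~\ref{thm:wedge}), for arbitrary weights;
\item the almost everywhere convergence $S_nf-s_nf\to0$ for every $f\in L^2$, again for arbitrary weights (Theorem~\ref{thm:ae});
\item the equivalence of $L^p$ convergence of $S_n$ and of $s_n$ for doubling weights, under a condition at triple junctions that is void for wedges and polygons (Theorem~\ref{thm:main});
\item the exact range of $L^p$ convergence for Jacobi weights with arbitrary exponents on any finite set of segments, no two of them collinear (Corollary~\ref{cor:jacobi}). For arc length the range is $4/3<p<4$.
\end{itemize}

One would like the equivalence to hold with no hypothesis at all. In \S\ref{sec:sharp} we disprove this: neither of the two hypotheses of Theorem~\ref{thm:main} can be omitted. In \S\ref{sec:dpp} we prove that the associated determinantal point process has the local statistics of the Gaussian Unitary Ensemble in the bulk, as was observed numerically in \cite{OX1}.

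Finite rank corrections of reproducing kernels are a standard tool. The closest use of them that we know, for mean convergence, is the study of measures with mass points in \cite{GPRV}.

\section{Orthogonal polynomials on a union of segments}\label{sec:op}

We identify a function $f$ on $\Omega$ with the tuple $(f_1,\ldots,f_d)$, $f_i=f\circ\xi_i$, and write $\|f\|_p^p=\sum_i\int|f_i|^pw_i$. The symbol $\|\cdot\|_p$ also denotes operator norms on $L^p$, and $1/p+1/p'=1$. A self-adjoint operator has the same norm on $L^p$ and $L^{p'}$. Constants $C,c$ are positive and independent of $n$.

Let $\Pi_n$ be the space of polynomials of degree at most $n$ in one variable. Let $p_n(w)$ be the orthonormal polynomials of a weight $w$, and $k_n(w;s,t)=\sum_{k\le n}p_k(w;s)p_k(w;t)$. Put $\CW_n=\Pi_n\oplus\cdots\oplus\Pi_n$, and let $\CV_n\subset\CW_n$ consist of the restrictions to $\Omega$ of polynomials of degree at most $n$ in two variables. Then $s_n$ and $S_n$ are the orthogonal projections onto $\CW_n$ and $\CV_n$, and
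\[
 T_n:=s_n-S_n
\]
is the orthogonal projection onto $\CW_n\ominus\CV_n$. The space of orthogonal polynomials of degree $n$ is $\CH_n=\CV_n\ominus\CV_{n-1}$.

\subsection{Orthogonal structure}
Let $\lambda_i$ be an affine function with zero set $L_i$, and define
\[
 \Theta=\sum_{i=1}^d\prod_{j\ne i}\lambda_j,\qquad \omega_i=\Theta\circ\xi_i=\prod_{j\ne i}\lambda_j\circ\xi_i .
\]
If $P\in\CW_n$ and $F_i$ extends $P_i$ to the plane with the same degree, then $\sum_iF_i\prod_{j\ne i}\lambda_j$ restricts to $\Theta P$. Hence
\begin{equation}\label{eq:theta}
 \Theta\,\CW_n\subset\CV_{n+d-1}.
\end{equation}

A \emph{node} $z$ is either a point lying on at least two of the lines, or a maximal class of at least two parallel lines, which we call a node at infinity. Let $A_z$ be the set of indices of the lines through $z$. For $P\in\CW_n$, $i\in A_z$ and $0\le k\le|A_z|-2$ we define a number $\partial^k_{z,i}P$ and a vector $u_{z,i}\in\RR^2$ as follows.
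\begin{itemize}
\item If $z=\xi_i(t_0)$, then $\partial^k_{z,i}P=P_i^{(k)}(t_0)/k!$ and $u_{z,i}=v_i$.
\item If $z$ is at infinity, we parametrize its lines as $\xi_i(t)=\sigma_iu+tv$ with common vectors $u,v$. Then $\partial^k_{z,i}P$ is the coefficient of $t^{n-k}$ in $P_i$, and $u_{z,i}=(1,\sigma_i)$.
\end{itemize}
Let
\[
 \CL_{z,k}=\{(F(u_{z,i}))_{i\in A_z}: F\text{ a homogeneous polynomial of degree }k\}.
\]
The vectors $u_{z,i}$ are pairwise independent. Hence any $k+1$ coordinates of an element of $\CL_{z,k}$ can be prescribed freely, and they determine the others.

\begin{prop}\label{prop:nodes}
Let $n\ge d-2$. A tuple $P\in\CW_n$ belongs to $\CV_n$ if and only if $(\partial^k_{z,i}P)_{i\in A_z}\in\CL_{z,k}$ for all nodes $z$ and $0\le k\le|A_z|-2$. These are $r=\binom d2$ independent linear conditions.
\end{prop}

\begin{proof}
Let $P$ be the restriction of $F$. At a finite node the conditions follow from the Taylor expansion of $F$. At infinity they hold because the coefficient of $t^{n-k}$ in $F(\sigma u+tv)$ has degree at most $k$ in $\sigma$.

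For fixed $i$ there are $d-1$ functionals $\partial^k_{z,i}$. Their common kernel in $\Pi_n$ is $\omega_i\Pi_{n-d+1}$, which has codimension $d-1$, so they are independent. The number of independent conditions is therefore $\sum_z\binom{|A_z|}2=\binom d2$. A polynomial vanishes on $\Omega$ exactly when it is divisible by $\prod\lambda_i$. Thus
\[
 \dim\CV_n=\binom{n+2}2-\binom{n+2-d}2=\dim \CW_n-\binom d2,
\]
and the conditions are sufficient.
\end{proof}

Write these conditions as $\ell_{n,a}(P)=0$, $1\le a\le r$. Let $g_{n,a}\in\CW_n$ be obtained by applying $\ell_{n,a}$ to one argument of the kernel $\delta_{ij}k_n(w_i;s,t)$ of $\CW_n$. Let $\Gamma_n$ be the $r\times r$ matrix $(\ell_{n,a}(g_{n,b}))$.

\begin{thm}\label{thm:kernel}
For $n\ge d-2$, the reproducing kernel of $\CV_n$ at $X=\xi_i(s)$, $Y=\xi_j(t)$ is
\[
 K_n(X,Y)=\delta_{ij}k_n(w_i;s,t)-\sum_{a,b=1}^r(\Gamma_n^{-1})_{ab}\,(g_{n,a})_i(s)\,(g_{n,b})_j(t).
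\]
For $n\ge d-1$, the space $\CH_n$ has dimension $d$. It consists of the tuples
\[
 (b_1p_n(w_1),\ldots,b_dp_n(w_d))+\sum_ab_a'\,g_{n-1,a}
\]
that are annihilated by $\ell_{n,1},\ldots,\ell_{n,r}$.
\end{thm}

\begin{proof}
We have $\la P,g_{n,a}\ra=\ell_{n,a}(P)$ on $\CW_n$. So the $g_{n,a}$ form a basis of $\CW_n\ominus\CV_n$ with Gram matrix $\Gamma_n$, and the double sum is the kernel of $T_n$. The displayed tuples make up $\CW_n\ominus\CV_{n-1}$, whose intersection with $\CV_n$ is $\CH_n$.
\end{proof}

\subsection{Orthogonal structure on a wedge}
For the wedge we take $\xi_1(t)=(t,1)$, $\xi_2(t)=(1,t)$ and weights on $[0,1]$. The only condition is $P_1(1)=P_2(1)$. Put
\[
 g_n=\bigl(k_n(w_1;\cdot,1),\,-k_n(w_2;\cdot,1)\bigr),\qquad \kappa_n=k_n(w_1;1,1)+k_n(w_2;1,1).
\]
Then $\|g_n\|_2^2=\kappa_n$ and
\begin{equation}\label{eq:rankone}
 T_nf=\kappa_n^{-1}\la f,g_n\ra g_n .
\end{equation}

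\begin{thm}\label{thm:wedge}
Let $w_1,w_2$ be arbitrary weights on $[0,1]$ and $n\ge1$. Put $u_i=p_n(w_i;1)$ and
\[
 q_i(t)=u_i\,p_n(w_i;t)-\frac{u_1^2+u_2^2}{\kappa_{n-1}}\,k_{n-1}(w_i;t,1).
\]
Then the polynomials
\begin{align*}
 Y_{n,1}(x,y)&=u_2\,p_n(w_1;x)+u_1\,p_n(w_2;y)-u_1u_2,\\
 Y_{n,2}(x,y)&=q_1(x)-q_2(y)-q_1(1)
\end{align*}
form an orthogonal basis of $\CH_n$. Their squared norms are $u_1^2+u_2^2$ and $(u_1^2+u_2^2)\kappa_n/\kappa_{n-1}$. Moreover, for $f\in L^2$,
\[
 \|f-S_nf\|_2^2=\|f-s_nf\|_2^2+\kappa_n^{-1}\bigl|(s_nf)_1(1)-(s_nf)_2(1)\bigr|^2 .
\]
\end{thm}

\begin{proof}
Since $q_1(1)+q_2(1)=0$, the two polynomials restrict to
\[
 (u_2p_n(w_1),u_1p_n(w_2))\quad\text{and}\quad (u_1p_n(w_1),-u_2p_n(w_2))-\frac{u_1^2+u_2^2}{\kappa_{n-1}}g_{n-1}.
\]
They lie in $\CH_n$ by Theorem~\ref{thm:kernel}. The orthogonality and the norms follow from $g_{n-1}\in\CW_{n-1}$ and $\kappa_n=\kappa_{n-1}+u_1^2+u_2^2$. The last identity follows from \eqref{eq:rankone}, as $f-s_nf\perp T_nf$.
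\end{proof}

\section{Fourier orthogonal expansions}\label{sec:conv}

\subsection{Almost everywhere convergence}

\begin{thm}\label{thm:ae}
For arbitrary weights and $f\in L^2$,
\[
 \sum_{n\ge 2d}\|\Theta\,(S_nf-s_nf)\|_2^2\le C\|f\|_2^2 .
\]
In particular, $S_nf-s_nf\to0$ almost everywhere with respect to the weights.
\end{thm}

\begin{proof}
Let $u=T_nf$ and $m=n-2d+2$. By \eqref{eq:theta}, $\Theta^2\CW_m\subset\CV_n$. Hence $\Theta^2u$ is orthogonal to $\CW_m$, which contains $s_mf$ and $S_mf$. Therefore
\[
 \|\Theta u\|_2^2=\la(s_n-s_m)f-(S_n-S_m)f,\,\Theta^2u\ra,
\]
and so $\|\Theta u\|_2\le C\|(s_n-s_m)f\|_2+C\|(S_n-S_m)f\|_2$. Now square, sum over $n$ and use Bessel's inequality. The last assertion follows because $\Theta$ has finitely many zeros on $\Omega$.
\end{proof}

\subsection{Mean convergence}
A weight is doubling on an interval $I_0$ if $\int_{2I\cap I_0}w\le C\int_Iw$ for all intervals $I\subset I_0$, where $2I$ is the concentric interval of twice the length. We use two hypotheses.
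\begin{itemize}
\item[(D)] Each $E_i$ is a finite union of disjoint compact intervals, and $w_i$ is doubling on each of them.
\item[(J)] If a point lies in three or more of the sets $\Omega_i$ and is an endpoint for one of them, then every weight for which it is an interior point is bounded below by a positive constant near it.
\end{itemize}
Condition (J) is void for a wedge and for the boundary of any simple polygon. Thus all such domains are covered, including nonconvex polygons and polygons with parallel or collinear sides.

\begin{thm}\label{thm:main}
Assume {\rm(D)} and {\rm(J)}, and let $1<p<\infty$. The following are equivalent:
\begin{enumerate}
\item $S_nf\to f$ in $L^p$ for every $f\in L^p$;
\item for each $i$, the expansion in the polynomials $p_n(w_i)$ of every function in $L^p(w_i)$ converges to it in $L^p(w_i)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:jacobi}
Suppose that each $E_i$ is one interval, carrying a Jacobi weight with arbitrary exponents greater than $-1$. Let $\gamma$ be the largest of $-\frac12$ and these $2d$ exponents, and let $1<p<\infty$. Then $S_nf\to f$ in $L^p$ for every $f\in L^p$ if and only if
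\[
 \Bigl|\frac1p-\frac12\Bigr|<\frac1{4(\gamma+1)} .
\]
For $f\in L^2$ we also have $S_nf\to f$ almost everywhere.
\end{cor}

\begin{proof}
Jacobi weights satisfy (D) and (J). By the theorem of Pollard, Newman--Rudin and Muckenhoupt (see \cite{Mu}), Jacobi series with exponents $\alpha,\beta$ converge in $L^p$ exactly when $(\max\{\alpha,\beta\}+1)|\frac1p-\frac12|<\frac14$. They converge almost everywhere for $L^2$ functions \cite{Ba}. Apply Theorems~\ref{thm:main} and~\ref{thm:ae}.
\end{proof}

Polynomials are dense in $L^p$, so Theorem~\ref{thm:main} asserts that $\sup_n\|S_n\|_p<\infty$ if and only if $\sup_n\|s_n\|_p<\infty$. We need four lemmas. In the first one, $\|\ell\|_q$ is the norm of a functional $\ell$ on the space $W$ equipped with the $L^q$ norm.

\begin{lem}\label{lem:cramer}
Let $W\subset L^\infty$ be finite dimensional, and let $V$ be the common kernel of functionals $\ell_1,\ldots,\ell_r$ on $W$. Let $\phi_1,\ldots,\phi_r\in W$ satisfy $\det(\ell_a(\phi_b))=1$, and suppose that $\|\ell_a\|_2\le M$ and $\|\phi_a\|_2\le M$ for all $a$.
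\begin{enumerate}
\item If $\|\ell_a\|_p\|\ell_a\|_{p'}\le M$ for all $a$, then $\|\proj_W-\proj_V\|_p\le C\|\proj_W\|_p^{2r}$.
\item If $\|\phi_a\|_p\|\phi_a\|_{p'}\le M$ for all $a$, then $\|\proj_W-\proj_V\|_p\le C(1+\|\proj_V\|_p)^{2r}$.
\end{enumerate}
Here $C$ depends only on $r$ and $M$.
\end{lem}

\begin{proof}
Let $g_1,\ldots,g_r$ be a basis of $W\ominus V$ with Gram matrix $\Gamma$. The projection onto this space is $\sum(\Gamma^{-1})_{ab}\la\cdot,g_b\ra g_a$. Expand the cofactors of $\Gamma$ and use $|\Gamma_{ab}|\le\|g_a\|_p\|g_b\|_{p'}$. This gives
\[
 \|\proj_W-\proj_V\|_p\le\frac{r\cdot r!}{\det\Gamma}\prod_{a=1}^r\|g_a\|_p\|g_a\|_{p'} .
\]
For (1), let $g_a\in W$ represent $\ell_a$. Since $\la f,g_a\ra=\ell_a(\proj_Wf)$, we have $\|g_a\|_{q'}\le\|\ell_a\|_q\|\proj_W\|_q$. For (2), take $g_a=\phi_a-\proj_V\phi_a$.

In both cases there are $y_b$ with $\|y_b\|_2\le M$ and $\det(\la g_a,y_b\ra)=1$: in the first case $y_b=\phi_b$, and in the second $y_b$ represents $\ell_b$. The Cauchy--Schwarz and Hadamard inequalities for Gram determinants give $1\le M^{2r}\det\Gamma$.
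\end{proof}

The next lemma concerns a single weight $w$ with compact support. Its recurrence is $tp_n=a_{n+1}p_{n+1}+b_np_n+a_np_{n-1}$, where the $a_n$ are positive and bounded. The first assertion is due to Dombrowski \cite{Do}. The second is related to the lower bounds for $p_n$ in \cite{MNT}.

\begin{lem}\label{lem:flat}
We have $\inf_na_n>0$. For fixed $N\ge1$, all $n>N$ and all $g\in\Span\{p_k:|k-n|\le N\}$, we have $\|g\|_2\le C\|g\|_1$.
\end{lem}

\begin{proof}
Put $\wt g(x)=\mathrm{p.v.}\int g(t)w(t)(x-t)^{-1}dt$. Integrating the Christoffel--Darboux formula gives
\begin{equation}\label{eq:wronski}
 a_n(p_n\wt p_{n-1}-p_{n-1}\wt p_n)=1\quad\text{a.e.}
\end{equation}
Fix a set $A$ of positive Lebesgue measure on which $w$ is bounded below. By Chebyshev's inequality and the weak type $(1,1)$ inequality for the Hilbert transform, every $g$ satisfies $|g|+|\wt g|\le C\|g\|_1$ on $A$ outside a set of measure at most $|A|/4$. Apply this to $p_n$ and $p_{n-1}$, whose $L^1$ norms are bounded. Then \eqref{eq:wronski} gives $1\le Ca_n$.

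For $k\ge1$ we have $\int p_kw=0$, so the $\wt p_k$ satisfy the same recurrence as the $p_k$. For $g$ as in the statement, it follows that
\[
 g=Up_n+Vp_{n-1},\qquad \wt g=U\wt p_n+V\wt p_{n-1}
\]
with $U,V\in\Pi_N$. By \eqref{eq:wronski}, $U=a_n(g\wt p_{n-1}-\wt gp_{n-1})$ and $V=a_n(\wt gp_n-g\wt p_n)$. Hence $|U|+|V|\le C\|g\|_1$ on a subset of $A$ of measure at least $|A|/4$. By the Remez inequality, the same bound holds on the support of $w$ with a larger constant. Thus $\|g\|_2\le C\|g\|_1$.
\end{proof}

\begin{lem}\label{lem:pn}
If $\sup_n\|s_n\|_p<\infty$, then $\|p_n(w_i)\|_p\le C$. If $\sup_n\|S_n\|_p<\infty$, then $\|\omega_ip_n(w_i)\|_p\le C$.
\end{lem}

\begin{proof}
We have $\|p_n(w_i)\|_p\|p_n(w_i)\|_{p'}\le\|s_n-s_{n-1}\|_p$, and $\|p_n(w_i)\|_{p'}\ge c$ by Lemma~\ref{lem:flat}. This proves the first claim.

For the second, let $n$ be large and $Q=S_{n+d-1}-S_{n-d}$. Let $e$ equal $p_n(w_i)$ on $L_i$ and zero on the other lines. By \eqref{eq:theta}, $\Theta e\in\CV_{n+d-1}$, and $\Theta e\perp\CW_{n-d}$. So $Q\Theta e=\Theta e$. For $f\in L^{p'}$, the tuple $\Theta Qf$ lies in $\CW_{n+2d-2}$, and by \eqref{eq:theta} it is orthogonal to $\CW_{n-2d+1}$. Lemma~\ref{lem:flat} applies to its components and gives
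\[
 |\la f,\Theta e\ra|=|\la\Theta Qf,e\ra|\le\|\Theta Qf\|_2\le C\|\Theta Qf\|_1\le C\|f\|_{p'} . \qedhere
\]
\end{proof}

We use the following estimate of Mastroianni and Totik \cite[\S7]{MT}; see also \cite{Va}. Let $w$ be doubling on $[-1,1]$, let $1\le q<\infty$ and put $\Delta_n(t)=n^{-1}\sqrt{1-t^2}+n^{-2}$. Then
\begin{equation}\label{eq:MT}
 |P(t)|^q\int_{|x-t|\le\Delta_n(t)}w(x)\,dx\le C\|P\|_q^q,\qquad P\in\Pi_n,\quad t\in[-1,1].
\end{equation}

\begin{lem}\label{lem:local}
Let $w$, with support $E$, be as in {\rm(D)}. Fix $t_0\in E$, $k\ge0$ and $1\le q<\infty$. Put $h=n^{-2}$ if $t_0$ is an endpoint and $h=n^{-1}$ otherwise, and let $m=\int_{t_0-h}^{t_0+h}w$. Then
\[
 |P^{(k)}(t_0)|\le Ch^{-k}m^{-1/q}\|P\|_q,\qquad P\in\Pi_n .
\]
There is a polynomial $\psi$ of degree at most $n/2$, independent of $q$, with
\[
 \psi(t_0)=1,\qquad \|(t-t_0)^k\psi\|_q\le Ch^km^{1/q}.
\]
Finally, there is an $s$ such that $\|P\|_\infty\le Cn^s\|P\|_2$ for $P\in\Pi_n$.
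\end{lem}

\begin{proof}
By doubling there is an $s$ such that dilating an interval centered in $E$ by $\lambda\ge1$ multiplies its weight by at most $C\lambda^s$. Together with \eqref{eq:MT} on each component of $E$, this gives the last assertion.

If $t_0$ is interior, let $u(t)=c(t-t_0)^2$. If $t_0$ is an endpoint, let $u(t)=c(t-t_0)(t-t_1)$, where $t_1\notin E$ is so close to $t_0$ that no point of $E$ lies between them. Choose $c$ so that $0\le u\le1$ on $E$. Define $\Psi\in\Pi_\nu$ by
\[
 \Psi(\sin^2\theta)=\frac{\sin(2\nu+1)\theta}{(2\nu+1)\sin\theta},
\]
and put $\psi=\Psi(u)^{2N}$, where $N>2s+k$ is a fixed integer and $\nu=\lfloor n/(8N)\rfloor$. Then $\psi(t_0)=1$, and on $E$
\[
 |\psi(t)|\le C(1+n^2u(t))^{-N}\le C(1+|t-t_0|/h)^{-N}.
\]
Summing over the dyadic dilates of $[t_0-h,t_0+h]$ gives the bound for $(t-t_0)^k\psi$.

We may assume that the component of $E$ containing $t_0$ is $[-1,1]$. For $t$ in it, the dilate of $[t-\Delta_n(t),t+\Delta_n(t)]$ by the factor $C(1+|t-t_0|/h)^2$ contains $[t_0-h,t_0+h]$. Hence \eqref{eq:MT} gives
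\[
 |P(t)|\le Cm^{-1/q}\|P\|_q(1+|t-t_0|/h)^{2s},
\]
and so $|P\psi|\le Cm^{-1/q}\|P\|_q$ on $[-1,1]$. Bernstein's inequality at an interior point, or Markov's at an endpoint, now yields
\[
 |(P\psi)^{(j)}(t_0)|\le Ch^{-j}m^{-1/q}\|P\|_q,\qquad |\psi^{(j)}(t_0)|\le Ch^{-j},\qquad j\le k.
\]
The bound for $P^{(k)}(t_0)$ follows from the Leibniz rule by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By duality we may assume $p>2$. We take $n$ large and let $q\in\{p',2,p\}$.

Call $\partial^k_{z,i}$ \emph{inner} if $z\in\Omega_i$, and \emph{outer} otherwise. Let $j'P$ and $j''P$ be the vectors of inner and outer data of $P$. Factor $\omega_i=\alpha_i\beta_i$, where the zeros of $\alpha_i$ lie in $E_i$ and those of $\beta_i$ do not. Let $e_i$ be the number of other lines parallel to $L_i$. Then $j'P=0$ means that $\alpha_i$ divides $P_i$ for all $i$. Likewise, $j''P=0$ means that each $P_i$ belongs to
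\[
 X_{n,i}=\{R\in\Pi_{n-e_i}:\beta_i\text{ divides }R\}.
\]

\emph{Step 1. Separating the inner and outer conditions.}
By Proposition~\ref{prop:nodes}, $\CV_n$ is defined by $(j'P,j''P)\in\CL$, where $\CL=\bigoplus\CL_{z,k}$. Let $\CL'$ be the projection of $\CL$ onto the inner coordinates, and let $\CL''=\{\eta:(0,\eta)\in\CL\}$. Put
\[
 \wt\CV_n=\{P\in\CW_n:j'P\in\CL',\ j''P\in\CL''\},\qquad \wt S_n=\proj_{\wt\CV_n}.
\]
We claim that $\|S_n-\wt S_n\|_p\to0$.

Choose a linear map $\tau$ with $(\zeta,\tau\zeta)\in\CL$ for all $\zeta\in\CL'$. Nodes at infinity have only outer coordinates, so we can take $\tau\zeta$ to vanish at these nodes.

Outer data at a finite node $z=\xi_i(t_0)$, $t_0\notin E_i$, can be interpolated by exponentially small polynomials. Indeed, for small $c$ the polynomial $\chi(t)=1-c(t-t_0)^2$ satisfies $0\le\chi\le\theta_0<1$ on $E_i$. Consider
\[
 \chi(t)^{\lfloor n/4\rfloor}\,\frac{\omega_i(t)}{(t-t_0)^{|A_z|-1}}\,R(t),\qquad \deg R\le|A_z|-2 .
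\]
Its data at all other nodes vanish. Any data $\eta$ at $z$ are attained by a unique $R$, whose coefficients are $O(n^d|\eta|)$. Summing over the nodes, we obtain a linear map $\mathcal E_n:\CL'\to\CW_n$ and a number $\theta<1$ with
\[
 j'\mathcal E_n\zeta=0,\qquad j''\mathcal E_n\zeta=\tau\zeta,\qquad \|\mathcal E_n\zeta\|_\infty\le C\theta^n|\zeta| .
\]

The map $P\mapsto P+\mathcal E_nj'P$ sends $\wt\CV_n$ onto $\CV_n$, with inverse $P\mapsto P-\mathcal E_nj'P$. By Lemma~\ref{lem:local} and Markov's inequality, $|j'P|\le Cn^{s'}\|P\|_2$ for some $s'$. So a unit vector of either space is exponentially close to the other space. Since
\[
 S_n-\wt S_n=S_n(I-\wt S_n)-(I-S_n)\wt S_n,
\]
the norm $\|S_n-\wt S_n\|_2$ is exponentially small. Finally $S_n-\wt S_n=s_n(S_n-\wt S_n)s_n$. By Lemma~\ref{lem:local} and duality, $s_n$ has norm $O(n^s)$ from $L^2$ to $L^\infty$ and from $L^1$ to $L^2$. The claim follows.

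\emph{Step 2. The inner conditions.}
For a finite node $z$ let $B_z=\{i:z\in\Omega_i\}$. The condition $j'P\in\CL'$ says that, for each $z$ and $k\le|B_z|-2$, the numbers $\partial^k_{z,i}P$, $i\in B_z$, are the values at the $v_i$ of a homogeneous polynomial of degree $k$.

Fix such $z$ and $k$. Let $h_i,m_i,\psi_i$ be given by Lemma~\ref{lem:local} for $w_i$ at the point $t_i$ with $\xi_i(t_i)=z$. For each $n$ we can order $B_z$ so that, for all three values of $q$,
\begin{equation}\label{eq:order}
 h_j^{-k}m_j^{-1/q}\le Ch_i^{-k}m_i^{-1/q}\qquad\text{whenever $j$ precedes $i$.}
\end{equation}
If $k=0$, or if all $h_i$ are equal, we order by decreasing $m_i$. Otherwise $k\ge1$ and $|B_z|\ge3$, so (J) applies. We then list first the indices for which $z$ is interior and next those for which it is an endpoint, each group by decreasing $m_i$. For $j$ in the first group and $i$ in the second, $m_j\ge c/n$ and $m_i\le C$. Hence the left side of \eqref{eq:order} is at most $Cn^{k+1}$ and the right side is at least $cn^{2k}$, which suffices.

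Let $B'$ consist of the first $k+1$ indices. The conditions at $(z,k)$ are the vanishing of the functionals
\[
 \ell_{z,k,i}=h_i^km_i^{1/2}\Bigl(\partial^k_{z,i}-\sum_{j\in B'}c_{ij}\partial^k_{z,j}\Bigr),\qquad i\in B_z\setminus B'.
\]
The coefficients $c_{ij}$ are bounded, since there are finitely many choices of $B'$. Let $\alpha_i^*$ be $\alpha_i$ with its factors $t-t_i$ removed, normalized by $\alpha_i^*(t_i)=1$. Let $\phi_{z,k,i}\in\CW_n$ be equal to
\[
 h_i^{-k}m_i^{-1/2}(t-t_i)^k\psi_i(t)\alpha_i^*(t)
\]
on $L_i$ and to zero on the other lines. By Lemma~\ref{lem:local} and \eqref{eq:order},
\begin{equation}\label{eq:inner}
 \|\ell_{z,k,i}\|_q\le Cm_i^{1/2-1/q},\qquad \|\phi_{z,k,i}\|_q\le Cm_i^{1/q-1/2}.
\end{equation}
Moreover, $\ell_{z,k,i}(\phi_{z',k',i'})$ vanishes if $z\ne z'$ or $k<k'$, and it equals $\delta_{ii'}$ if $(z,k)=(z',k')$. So the matrix of these values has determinant $1$.

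\emph{Step 3. The outer conditions.}
Fix $i$ and drop it from the notation. Let $g\in\Pi_n\ominus X_n$. Then $\beta g$ has degree less than $n+d$ and is orthogonal to $\Pi_{n-d+1}$. So it is a combination of the $p_k$, $|k-n|\le d$, with coefficients $O(\|g\|_2)$. As $\beta$ has no zeros on $E$,
\begin{equation}\label{eq:outer1}
 |g|\le C\|g\|_2\sum_{|k-n|\le d}|p_k|\quad\text{on }E .
\end{equation}
We claim that there is $\phi\in\Pi_n$, divisible by $\alpha$, with $\phi-g\in X_n$ and
\begin{equation}\label{eq:outer2}
 |\phi|\le C\|g\|_2\sum_{|k-n|\le d}|\omega p_k|\quad\text{on }E .
\end{equation}

Fix a polynomial $\wt\alpha$, of degree less than that of $\beta$, such that $\beta$ divides $\alpha\wt\alpha-1$. Then $R=(\alpha\wt\alpha-1)g$ is divisible by $\beta$ and has degree at most $n+d$. Subtract from $R$ multiples $c_k\omega p_k$, one at a time, to cancel its leading terms until its degree is at most $n-e$. Only indices with $|k-n|\le d$ occur. The coefficient of $t^l$ in a polynomial of $\Pi_l$ is at most its $L^2$ norm times the leading coefficient of $p_l$. The ratio of the leading coefficients of $p_l$ and $p_k$ is $(a_{k+1}\cdots a_l)^{-1}$, which is bounded by Lemma~\ref{lem:flat} when $l-k=\deg\omega$. Hence $|c_k|\le C\|g\|_2$. The polynomial $\phi=\alpha\wt\alpha g-\sum c_k\omega p_k$ has the required properties, by \eqref{eq:outer1} and because $|\alpha|\le C|\omega|$ on $E$.

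The subspace $\{P:j''P\in\CL''\}$ of $\CW_n$ contains $\bigoplus_iX_{n,i}$. Let $\{g_a\}$ be an orthonormal basis of its orthogonal complement in $\CW_n$, and put $\ell_a=\la\cdot,g_a\ra$. The components of $g_a$ are orthogonal to the $X_{n,i}$. Let $\phi_a$ be obtained by applying the above construction to each component. Then $\ell_a(\phi_b)=\delta_{ab}$, $j'\phi_a=0$ and $\|\phi_a\|_2\le C$.

\emph{Step 4. Conclusion.}
The functionals of Steps 2 and 3 have common kernel $\wt\CV_n$, and their number is bounded. Their matrix on the corresponding functions $\phi$ is block triangular with determinant $1$, and all $L^2$ norms are bounded. By \eqref{eq:inner}, the inner functionals and functions satisfy the hypotheses of both parts of Lemma~\ref{lem:cramer}.

If $\sup\|s_n\|_p<\infty$, then Lemma~\ref{lem:pn} and \eqref{eq:outer1} give $\|g_a\|_p\le C$. So $\|\ell_a\|_p\|\ell_a\|_{p'}\le C$. By Lemma~\ref{lem:cramer}(1) the $\wt S_n$ are uniformly bounded on $L^p$, and by Step 1 so are the $S_n$.

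If $\sup\|S_n\|_p<\infty$, then the $\wt S_n$ are uniformly bounded by Step 1. Lemma~\ref{lem:pn} and \eqref{eq:outer2} give $\|\phi_a\|_p\|\phi_a\|_{p'}\le C$. By Lemma~\ref{lem:cramer}(2) the $s_n$ are uniformly bounded.
\end{proof}

\section{Failure of mean convergence for general weights}\label{sec:sharp}

\subsection{A triple junction}
Take $\xi_1(t)=(t,0)$, $\xi_2(t)=(0,t)$ and $\xi_3(t)=(t,t)$. Let $w_1=w_2=1$ on $[0,1]$ and $w_3(t)=|t|^3$ on $[-1,1]$. Condition (D) holds and (J) fails. By Badkov's theorem \cite{Ba}, the three expansions in one variable converge in $L^p$ for $8/5<p<8/3$.

\begin{prop}
For these weights, $\|S_n\|_p\ge c\,n^{|1-2/p|}$ for $1<p<\infty$.
\end{prop}

\begin{proof}
We may assume $p\le2$. The conditions defining $\CV_n$ are $P_1(0)=P_2(0)=P_3(0)$ and
\[
 \ell(P):=P_3'(0)-P_1'(0)-P_2'(0)=0 .
\]
In Lemma~\ref{lem:local} we have $h=m=n^{-2}$ on $L_1$ and $L_2$, while $h=n^{-1}$ and $m=n^{-4}/2$ on $L_3$. Hence $\|\ell\|_2\le Cn^3$.

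Let $\phi_i$ equal $t\psi_i(t)$ on $L_i$ and zero elsewhere. Then $\|\phi_1\|_{p'}\le Cn^{-2-2/p'}$ and $\|\phi_3\|_p\le Cn^{-1-4/p}$. Let $g$ represent $\ell$ on the subspace of $\CW_n$ defined by $P_1(0)=P_2(0)=P_3(0)$. This subspace contains the $\phi_i$, and on it $T_n=\|g\|_2^{-2}\la\cdot,g\ra g$. Therefore
\[
 |\la S_n\phi_3,\phi_1\ra|=|\la T_n\phi_3,\phi_1\ra|=\|g\|_2^{-2}\ge cn^{-6}.
\]
Dividing by $\|\phi_3\|_p\|\phi_1\|_{p'}$ gives $\|S_n\|_p\ge cn^{2/p-1}$.
\end{proof}

\subsection{Arbitrary weights on a wedge}
On the wedge, put
\[
 \Lambda_{n,q}=\max_{i=1,2}\ \sup_{0\ne P\in\Pi_n}\frac{|P(1)|}{\|P\|_{L^q(w_i)}} .
\]

\begin{prop}\label{prop:crit}
Let $w_1,w_2$ be arbitrary weights on $[0,1]$ with $\sup_n\|s_n\|_p<\infty$. Then $\sup_n\|S_n\|_p<\infty$ if and only if $\sup_n\Lambda_{n,p}\Lambda_{n,p'}/\Lambda_{n,2}^2<\infty$.
\end{prop}

\begin{proof}
By \eqref{eq:rankone}, $\|T_n\|_p=\|g_n\|_p\|g_n\|_{p'}/\|g_n\|_2^2$. Since $\la f,g_n\ra=(s_nf)_1(1)-(s_nf)_2(1)$, we have $\Lambda_{n,q}\le\|g_n\|_{q'}\le2\|s_n\|_q\Lambda_{n,q}$.
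\end{proof}

This condition is not automatic. It can be destroyed by narrow spikes of the weight that lie close to the corner but not at it.

\begin{thm}\label{thm:counter}
There are a weight $w\ge(t(1-t))^{-1/2}$ on $[0,1]$ and a number $p_1>2$ with the following properties. The expansions in the $p_n(w)$ converge in $L^p(w)$ for $p_1'\le p\le p_1$. On the wedge with $w_1=w_2=w$, however, $\sup_n\|S_n\|_p=\infty$ for every $p\ne2$.
\end{thm}

The proof uses the angle between two projections, in the manner of Helson and Sarason \cite{HS}. It also uses the following lemma, which belongs to a known type of argument for $p$ near $2$; compare \cite{AAD}.

\begin{lem}\label{lem:near2}
Let $A\ge0$ be self-adjoint on an $L^2$ space, with nonzero spectrum in $[1/M,M]$. Suppose that $\|A\|_{p_0}\le M$ for some $p_0>2$. Then the orthogonal projection onto the range of $A$ has norm at most $C$ on $L^p$ for $2\le p\le p_1$, where $C$ and $p_1>2$ depend only on $M$ and $p_0$.
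\end{lem}

\begin{proof}
The projection is $\sum_{k\ge0}(I-A/M)^kA/M$. The $k$-th term has norm at most $(1-M^{-2})^k$ on $L^2$ and at most $2^k$ on $L^{p_0}$. Apply the Riesz--Thorin theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Put $t=\cos^2(\theta/2)$, so that the corner is $\theta=0$ and $\Pi_n$ becomes the space of cosine polynomials of degree at most $n$. A weight on $[0,1]$ becomes an even periodic weight $G(\theta)$. We write $s_n(G)$, $\Lambda_{n,q}(G)$ and $\|\cdot\|_{q,G}$ accordingly, with integrals over $[0,\pi]$.

We construct even weights $1=G_0\le G_1\le\cdots$. Each has the form $|D(e^{i\theta})|^2$, with $D$ rational and free of zeros and poles in the closed unit disk. Each satisfies
\begin{equation}\label{eq:induct}
 G_J(0)<2,\qquad \|\log G_J\|_{\rm BMO}\le B,
\end{equation}
where $B$ is an absolute constant. The constants $C,c,K$, and those implied by $\asymp$, do not depend on $J$. Since $G_J\ge1$, Nikolskii's inequality $\|P\|_\infty\le Cn^{1/q}\|P\|_{q,G_J}$ holds for $P$ of degree at most $n$.

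\emph{Step 1. A criterion for boundedness.}
Let $G=|D|^2$ be such a weight. Let $\pi_+$ and $\pi_-$ be the Fourier projections onto the frequencies $>n$ and $<-n$, and put $H_n(D)=\|\pi_+(\overline D/D)\pi_-\|_2$. We claim that there is $p_0>2$, depending only on $B$, such that
\begin{equation}\label{eq:hankel}
 H_n(D)\le\tfrac12\quad\Longrightarrow\quad\|s_n(G)\|_q\le C\quad\text{for }p_0'\le q\le p_0 .
\end{equation}

The operators $Q_+=\overline D^{-1}\pi_+\overline D$ and $Q_-=D^{-1}\pi_-D$ are orthogonal projections in $L^2(G)$ on the circle, and $\|Q_+Q_-\|_2=H_n(D)$. So the nonzero spectrum of $Q_++Q_-$ lies in $[\frac12,\frac32]$. Its kernel consists of the trigonometric polynomials of degree at most $n$. The norm of $Q_\pm$ on $L^q(G)$ equals that of $\pi_\pm$ on $L^q(G^{1-q/2})$. For $q$ near $2$ this is bounded in terms of $B$, by the John--Nirenberg and Hunt--Muckenhoupt--Wheeden theorems \cite[Ch.~VI]{Ga}. Lemma~\ref{lem:near2}, followed by restriction to even functions, gives \eqref{eq:hankel}.

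Suppose that $\overline D/D$ continues analytically to $1\le|z|\le\rho$, with modulus at most $C$ on $|z|=\rho$. Conjugating by the map $z^k\mapsto\rho^kz^k$ shows that
\begin{equation}\label{eq:decay}
 H_n(D)\le C\rho^{-2n}.
\end{equation}
In particular $H_n(D)\to0$ for each fixed $D$.

\emph{Step 2. Adding a spike.}
Let $G=G_{J-1}=|D|^2$. Let $F_n$ be the Fej\'er kernel of degree $n$, normalized by $F_n(0)=1$. Since $G<2$ near $0$, there is an $N$, depending on $G$, such that
\begin{equation}\label{eq:fejer}
 H_n(D)\le\tfrac12,\qquad \|F_n(\cdot\pm h)\|_{q,G}\le Cn^{-1/q}
\end{equation}
for $n\ge N$, $q\ge1$ and $0\le h\le 1/N$.

Let $\ve=\ve_J=c\,2^{-J}$ with $c$ small, and let $m=m_J\ge2N$ be a large integer. Put
\[
 h=\frac{\sqrt\ve}m,\qquad r_1=1-\frac\ve m,\qquad r_2=1-\frac{\ve^4}m,\qquad
 b(x)=\frac{r_2|1-r_1e^{ix}|^2}{r_1|1-r_2e^{ix}|^2},
\]
and define
\[
 G_J(\theta)=G(\theta)\,b(\theta-h)\,b(\theta+h).
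\]
From $|1-re^{ix}|^2=(1-r)^2+4r\sin^2(x/2)$ we obtain
\[
 b(x)-1\asymp\frac{\ve^2}{\ve^8+m^2x^2},\qquad|x|\le\pi .
\]
Let $\nu(\theta)=b(\theta-h)-1$ on $[0,\pi]$. For $m$ large,
\begin{equation}\label{eq:spike}
 G_J\asymp G+\nu\ \text{ on }[0,\pi],\qquad M:=\int_0^\pi\nu\asymp\frac1{m\ve^2},
\end{equation}
and $\|G_J-G\|_1\to0$ as $m\to\infty$.

Also $G_J(0)\le(1+C\ve_J)G(0)$, which gives the first part of \eqref{eq:induct} if $c$ is small. The function $\log(G_J/G)$ has BMO norm at most an absolute constant, which we call $B-1$, and it tends to $0$ in $L^1$ as $m\to\infty$. Since $\log G$ is uniformly continuous, treating short and long arcs separately gives
\[
 \|\log G_J\|_{\rm BMO}\le\max\{\|\log G\|_{\rm BMO},B-1\}+2^{-J}
\]
for $m$ large. This gives the second part of \eqref{eq:induct}.

\emph{Step 3. The norms of $s_n(G_J)$.}
We distinguish three ranges of $n$.

(a) \emph{Large $n$.} Write $G_J=|D_J|^2$. Then $\overline{D_J}/D_J$ is $\overline D/D$ multiplied by the two factors
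\[
 \frac{(z-r_1\zeta)(1-r_2\bar\zeta z)}{(z-r_2\zeta)(1-r_1\bar\zeta z)},\qquad\zeta=e^{\pm ih}.
\]
Let $\rho=1+\ve/(2m)$. These factors are analytic in $1\le|z|\le\rho$ and bounded by an absolute constant on $|z|=\rho$. The same is true of $\overline D/D$ if $m$ is large. By \eqref{eq:decay} and \eqref{eq:hankel}, there is $K\ge1$ such that $\|s_n(G_J)\|_{p_0}\le C$ for $n\ge Km/\ve$.

(b) \emph{The range $N\le n\le Km/\ve$.} Here $\nu(\theta)\le Cn^{-2}(\theta-h)^{-2}$. For $P$ of degree at most $n$, Bernstein's inequality gives $|P(\theta)-P(h)|\le2\|P\|_\infty\min\{1,n|\theta-h|\}$. Hence, for $q>1$,
\begin{equation}\label{eq:poincare}
 \|P-P(h)\|_{q,\nu}\le Cn^{-1/q}\|P\|_\infty\le C\|P\|_{q,G}.
\end{equation}
Together with \eqref{eq:spike}, this shows that
\begin{equation}\label{eq:equiv}
 \|P\|_{q,G_J}\asymp\|P\|_{q,G}+M^{1/q}|P(h)| .
\end{equation}

We construct a projection $R$ onto the cosine polynomials of degree at most $n$ that has norm at most $C$ on $L^q(G_J)$ for $q\in\{p_0',2,p_0\}$. Let $S=s_n(G)$, which is bounded on $L^q(G)$ by \eqref{eq:hankel} and \eqref{eq:fejer}. Let
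\[
 \psi=F_n(\cdot-h)+F_n(\cdot+h),\qquad \mathcal Mf=M^{-1}\int_0^\pi f\nu .
\]
We have $\psi(h)\ge1$, and $|\mathcal M\psi-\psi(h)|\le C(Mn)^{-1/2}$ by \eqref{eq:poincare}. So there is an absolute constant $L\ge 1$ such that $\mathcal M\psi\ge\frac12$ whenever $Mn>L$.

If $Mn\le L$, then \eqref{eq:equiv} and Nikolskii's inequality show that $R=S$ will do. If $Mn>L$, normalize $\psi$ by $\mathcal M\psi=1$ and define
\[
 Rf=P+(\mathcal Mf)\psi,\qquad P=Sf-(\mathcal MSf)\psi .
\]
This operator fixes the cosine polynomials of degree at most $n$. Since $|\mathcal MSf|\le\|Sf\|_\infty$, Nikolskii's inequality and \eqref{eq:fejer} give $\|P\|_{q,G}\le C\|f\|_{q,G}$. Since $\mathcal MP=0$, \eqref{eq:poincare} gives
\[
 \|P\|_{q,\nu}\le2\|P-P(h)\|_{q,\nu}\le C\|f\|_{q,G}.
\]
Finally $|\mathcal Mf|\le M^{-1/q}\|f\|_{q,\nu}$ and $\|\psi\|_{q,G_J}\le CM^{1/q}$. Thus $R$ is bounded as required.

The operator $RR^*$ on $L^2(G_J)$ has the same range as $R$. Its nonzero spectrum lies in $[1,C]$, because $\la R^*P,P\ra=\la P,P\ra$ on that range. By Lemma~\ref{lem:near2}, $\|s_n(G_J)\|_{p_1}\le C$, where $p_1\in(2,p_0]$ does not depend on $J$.

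(c) \emph{The range $n<N$.} As $m\to\infty$, the kernel of $s_n(G_J)$ converges uniformly to that of $s_n(G)$. For $\|f\|_{p_1,G_J}\le1$ we have $\int|f|(G_J-G)\le\|G_J-G\|_1^{1/p_1'}$. So $s_n(G_J)f-s_n(G)f\to0$ uniformly in $\theta$ and in such $f$. Hence $\|s_n(G_J)\|_{p_1}\le\|s_n(G)\|_{p_1}+2^{-J}$ for $m$ large.

The three cases together give
\[
 \sup_n\|s_n(G_J)\|_{p_1}\le\max\Bigl\{C,\ \sup_n\|s_n(G_{J-1})\|_{p_1}\Bigr\}+2^{-J}.
\]
So these norms are bounded uniformly in $n$ and $J$.

\emph{Step 4. The corner.}
Take $n=m$, which lies in the range (b). For a cosine polynomial $P$ of degree at most $m$ we have $P'(0)=0$, so
\[
 |P(0)-P(h)|\le h^2m^2\|P\|_\infty=\ve\|P\|_\infty .
\]
By \eqref{eq:equiv} and Nikolskii's inequality,
\[
 \Lambda_{m,2}(G_J)\le C(M^{-1/2}+\ve m^{1/2})\le C\ve m^{1/2}.
\]
Let $p>2$. Testing with $F_m$ gives $\Lambda_{m,p}(G_J)\ge cM^{-1/p}\ge c\,\ve^{2/p}m^{1/p}$. Next let $k=\lfloor m/2\rfloor$ and test with $(\cos k\theta-\cos kh)F_k(\theta)$. This polynomial vanishes at $h$ and is comparable to $\ve$ at $0$, so $\Lambda_{m,p'}(G_J)\ge c\,\ve m^{1/p'}$. Therefore
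\begin{equation}\label{eq:blowup}
 \frac{\Lambda_{m,p}(G_J)\Lambda_{m,p'}(G_J)}{\Lambda_{m,2}(G_J)^2}\ge c\,\ve_J^{2/p-1}.
\end{equation}

\emph{Step 5. The limit.}
We also require that the $m_J$ increase and that $\|G_J-G_{J-1}\|_1\le2^{-J}/m_{J-1}$, where $m_0=1$. Then $G_J$ increases to an integrable weight $G_\infty\ge1$. For fixed $n$ and bounded $f$, $s_n(G_J)f\to s_n(G_\infty)f$ uniformly. So Step 3 gives $\sup_n\|s_n(G_\infty)\|_{p_1}<\infty$, and the first assertion follows by duality and interpolation.

Since $\|G_\infty-G_J\|_1\le1/m_J$, Nikolskii's inequality gives $\Lambda_{m_J,q}(G_\infty)\asymp\Lambda_{m_J,q}(G_J)$. The right side of \eqref{eq:blowup} tends to infinity with $J$. By Proposition~\ref{prop:crit}, $\sup_n\|S_n\|_p=\infty$ for $2<p\le p_1$. Interpolation and duality extend this to every $p\ne2$.
\end{proof}

\section{The associated determinantal point process}\label{sec:dpp}

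The kernel $K_n$ defines a determinantal process of $\dim\CV_n$ points on $\Omega$. For the wedge with constant weights, the simulations in \cite{OX1} indicate that its local statistics away from the corner and the endpoints are those of the Gaussian Unitary Ensemble. We prove the corresponding limit of the kernel. Put $\varrho(t)=1/(\pi\sqrt{1-t^2})$.

\begin{thm}
Suppose that $E_i=[-1,1]$ and $w_i>0$ almost everywhere on $E_i$. Let $w_i$ be positive and continuous on an open interval $I\subset(-1,1)$ that contains no zero of $\omega_i$. The other weights are arbitrary. Then, locally uniformly in $t\in I$ and $a,b\in\RR$,
\[
 \lim_{n\to\infty}\frac{w_i(t)}{n\varrho(t)}
 K_n\Bigl(\xi_i\Bigl(t+\frac a{n\varrho(t)}\Bigr),\xi_i\Bigl(t+\frac b{n\varrho(t)}\Bigr)\Bigr)
 =\frac{\sin\pi(a-b)}{\pi(a-b)} .
\]
If $w_j$, $j\ne i$, satisfies the same assumptions on an interval $I'$, then $K_n(\xi_i(t),\xi_j(t'))=o(n)$ locally uniformly on $I\times I'$.
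\end{thm}

\begin{proof}
A weight that is positive almost everywhere on $[-1,1]$ is regular. By Lubinsky's theorem \cite{Lu}, the stated limit therefore holds with $k_n(w_i)$ in place of $K_n$. In particular $k_n(w_i;t,t)/n$ converges locally uniformly on $I$, so that $p_n(w_i;t)^2=o(n)$ locally uniformly.

Let $g\in\CW_n\ominus\CV_n$ have norm one. By \eqref{eq:theta}, $\Theta g$ lies in $\CW_{n+d-1}$ and is orthogonal to $\CW_{n-d+1}$. Hence
\[
 \omega_i(t)^2g_i(t)^2\le C\sum_{|k-n|<d}p_k(w_i;t)^2=o(n).
\]
The kernel of $T_n$ is a sum of $\binom d2$ products of such functions $g$. It is thus $o(n)$ on the sets considered, and both assertions follow from Theorem~\ref{thm:kernel}.
\end{proof}

Consequently, the scaled correlation functions near such points converge to those of the sine process, independently on different lines.

\section{Conclusion}

On any finite union of segments, the orthogonal structure is a finite rank correction of the structures on the individual lines. The correction never affects almost everywhere convergence of $L^2$ expansions. It does not affect mean convergence under (D) and (J), but it can destroy mean convergence if either hypothesis is dropped.

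Two points are not treated here. If a line carries several segments, Theorem~\ref{thm:main} applies, but we have not determined the range of $p$ in the resulting problem on several intervals. We have also not studied the Coulomb gas on the wedge, with which the determinantal process was compared in \cite{OX1}.

\end{document}
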